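# A Short Proof That Regular Expressions with Backreferences Describe Unary Parallel Multiple Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular expressions with backreferences (rewbs) can describe languages that are not context-free. Nogami and Terauchi bounded their expressive power by proving that every rewb language is a unary parallel multiple context-free language (unary-PMCFL), that is, an EDT0L language. Most of their proof keeps track of which capturing groups are open. We give a proof that never needs this information. Every group records all the time, an opening bracket erases the recording, and a closing bracket saves it. Each symbol then acts on a tuple of strings by one fixed instruction, and correctness is a single short lemma. The same lemma shortens the proofs that closed-star rewbs describe unary multiple context-free languages and nonerasing stack languages.

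## 1. Introduction

A *backreference* lets a regular expression demand a second copy of a string that it has already matched. For example, in $(_1 a^\ast)_1\, b\, \backslash 1\, b\, \backslash 1$ the capturing group $(_1\ )_1$ stores a string and each reference $\backslash 1$ repeats it. This rewb therefore describes the non-context-free language $\{a^n b a^n b a^n \mid n \ge 0\}$. How far can this mechanism reach? Câmpeanu et al. [4] showed that rewb languages are context-sensitive. Nogami and Terauchi lowered the bound to the indexed languages [12] and then to the unary-PMCFLs [13], which coincide with the EDT0L languages [11].

The last bound is the main theorem of [13], and we know of no other proof of it. That proof builds a grammar that follows an automaton while holding the output and the captured strings in a tuple. Each letter is appended to precisely those components whose groups are currently open. The proof must therefore define the set of open groups, characterize the captured strings in terms of it, normalize the automaton, and show that each state determines the set. This takes eight auxiliary statements.

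We keep the outer frame of [13], in which nonterminals are states of an automaton, but change what the tuple holds. A group does no harm by recording while it is closed, provided that references read a copy saved at its closing bracket. The update for a symbol then depends on that symbol alone. Open groups disappear from the argument, any automaton will do, and one lemma suffices.

The paper contains the following:

(a) A short, self-contained proof that every rewb language is a unary-PMCFL (Theorem 4).

(b) A variant that attains the same dimension as the grammar of [13] (Proposition 7).

(c) Short proofs of the two inclusions of [13] for closed-star rewbs (Theorems 9 and 11), after a necessary repair to one clause of their definition.

Section 2 fixes the definitions, and Section 3 proves (a) and (b). Sections 4 and 5 prove (c) and are not needed for the main theorem. Section 6 discusses related work, and Section 7 concludes.

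## 2. Preliminaries

We use the syntax and semantics of [13], which go back to Schmid [16]. Let $\Sigma$ be a finite alphabet.

**Definition 1.** *Rewbs* are given by

$$\alpha ::= a \mid \varepsilon \mid \backslash i \mid \alpha_1\alpha_2 \mid \alpha_1+\alpha_2 \mid \alpha^\ast \mid (_i\,\alpha\,)_i ,$$

where $a\in\Sigma$ and $i$ is a positive integer. The body of a group $(_i\ )_i$ may contain neither $\backslash i$ nor another group with index $i$.

Let $\kappa$ bound the indices in use. Put $B=\{\,[_i,\ ]_i \mid 1\le i\le\kappa\}$ and $\Delta=\Sigma\uplus B\uplus\{1,\dots,\kappa\}$. We call $[_i$ and $]_i$ the *$i$-brackets*, and $1,\dots,\kappa$ the *number characters*. The *ref-language* $\mathcal R(\alpha)\subseteq\Delta^\ast$ is the regular language obtained by reading $\alpha$ as an ordinary regular expression, with $\mathcal R(\backslash i)=\{i\}$ and $\mathcal R((_i\,\beta\,)_i)=[_i\,\mathcal R(\beta)\,]_i$.

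The brackets of any $v\in\mathcal R(\alpha)$ come in nested pairs of partners, each pair produced by a group. By the restriction in Definition 1, no $i$-bracket and no $i$ lies between partners $[_i$ and $]_i$. In particular:

> $(\ast)$ If $p\,i$ is a prefix of $v\in\mathcal R(\alpha)$, then either $p$ has no $i$-bracket, or its last two $i$-brackets are partners $[_i$ and $]_i$.

**Definition 2.** For $u\in(\Sigma\cup B)^\ast$, let $g(u)$ be $u$ with its brackets erased. If $u$ has no $[_i$, let $\mathrm{fetch}_i(u)=\varepsilon$. Otherwise let $\mathrm{fetch}_i(u)=g(u')$, where $u'$ runs from the last $[_i$ of $u$ to the next $]_i$, or to the end of $u$ if there is none. Define $\mathcal D^\circ:\Delta^\ast\to(\Sigma\cup B)^\ast$ by

$$\mathcal D^\circ(\varepsilon)=\varepsilon,\qquad \mathcal D^\circ(pc)=\mathcal D^\circ(p)\,c\quad(c\in\Sigma\cup B),\qquad \mathcal D^\circ(p\,i)=\mathcal D^\circ(p)\,\mathrm{fetch}_i(\mathcal D^\circ(p)).$$

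The *dereferencing function* is $\mathcal D=g\circ\mathcal D^\circ$, and the language of $\alpha$ is $L(\alpha)=\mathcal D(\mathcal R(\alpha))$.

Note that $\mathcal D^\circ(p)$ has the same sequence of brackets as $p$. Next we recall the unary case [11] of the grammars of Seki et al. [17].

**Definition 3.** A *unary parallel multiple context-free grammar* (unary-PMCFG) has finitely many nonterminals $A$, each with a dimension $d(A)\ge1$, and an initial nonterminal $S$ of dimension $1$. It has finitely many rules, of two kinds.

- A rule $A\to\xi$, with $\xi\in(\Sigma^\ast)^{d(A)}$, lets $A$ derive $\xi$.
- A rule $A\to f\,A'$ lets $A$ derive $f(\xi)$ whenever $A'$ derives $\xi$. Here $f:(\Sigma^\ast)^{d(A')}\to(\Sigma^\ast)^{d(A)}$, and each component of $f$ is a fixed concatenation of letters and arguments.

The strings derived by $S$ form a *unary-PMCFL*. The *dimension* of the grammar is the largest $d(A)$. If no function uses an argument twice, we speak of a *unary-MCFG* and a *unary-MCFL*.

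## 3. Every rewb language is a unary-PMCFL

This section proves the main theorem of [13].

**Theorem 4.** *For every rewb $\alpha$, the language $L(\alpha)$ is a unary-PMCFL.*

The idea is to compute $\mathcal D$ with string registers and no control state. We use *recorders* $x_0,x_1,\dots,x_\kappa$ and *cells* $y_1,\dots,y_\kappa$. Reading a symbol $c\in\Delta$ executes the following instruction and leaves all other registers unchanged.

| symbol $c$ | instruction |
|---|---|
| $a\in\Sigma$ | append $a$ to every recorder |
| $i$ | append the content of $y_i$ to every recorder |
| $[_i$ | $x_i:=\varepsilon$ |
| $]_i$ | $y_i:=x_i$ |

Each instruction is a function $f_c$ on $(2\kappa+1)$-tuples of the kind allowed in Definition 3. We write $t\cdot v$ for the tuple obtained from $t$ by reading $v$ from left to right, and we put $e=(\varepsilon,\dots,\varepsilon)$.

**Example 5.** Reading $v=a\,[_1\,b\,[_2\,c\,]_2\,2\,]_1\,1$ from $e$ proceeds as follows.

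| just read | $x_0$ | $x_1$ | $x_2$ | $y_1$ | $y_2$ |
|---|---|---|---|---|---|
| $a\,[_1\,b$ | $ab$ | $b$ | $ab$ | $\varepsilon$ | $\varepsilon$ |
| $[_2\,c\,]_2$ | $abc$ | $bc$ | $c$ | $\varepsilon$ | $c$ |
| $2\,]_1$ | $abcc$ | $bcc$ | $cc$ | $bcc$ | $c$ |
| $1$ | $abccbcc$ | $bccbcc$ | $ccbcc$ | $bcc$ | $c$ |

At the end, $x_0$ holds $\mathcal D(v)$. Outside group $2$ the recorder $x_2$ collects junk, but the junk never reaches a cell.

The next lemma says that the registers cannot tell a reference from the string it stands for. Theorem 4 needs only the case $t=e$. For use in Section 4, we let $t$ hold strings over any alphabet, and we call $v$ *closed* if each number character $i$ in $v$ has an $i$-bracket to its left.

**Lemma 6.** *Let $v\in\mathcal R(\alpha)$. If $t=e$ or $v$ is closed, then $t\cdot v=t\cdot\mathcal D^\circ(v)$.*

*Proof.* We show $t\cdot p=t\cdot\mathcal D^\circ(p)$ by induction on the prefix $p$ of $v$. This is trivial for $p=\varepsilon$, and a symbol of $\Sigma\cup B$ extends both sides in the same way. So let $p\,i$ be a prefix, let $u=\mathcal D^\circ(p)$, and assume $t\cdot p=t\cdot u$.

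It suffices to show that $y_i$ holds $\mathrm{fetch}_i(u)$ in $t\cdot u$, because reading $i$ then has the same effect as reading the letters of $\mathrm{fetch}_i(u)$. By $(\ast)$ there are two cases.

- The string $u$ has no $i$-bracket. Then $v$ is not closed, so $t=e$. The cell $y_i$ has never been assigned, so it holds $\varepsilon=\mathrm{fetch}_i(u)$.
- We have $u=u_1\,[_i\,u_2\,]_i\,u_3$ with no $i$-bracket in $u_2$ or $u_3$. Then $[_i$ empties $x_i$, the factor $u_2$ appends $g(u_2)$ to it, $]_i$ copies it to $y_i$, and $u_3$ leaves $y_i$ alone. So $y_i$ holds $g(u_2)=\mathrm{fetch}_i(u)$. ∎

*Proof of Theorem 4.* Let $v\in\mathcal R(\alpha)$. The string $\mathcal D^\circ(v)$ has no number characters and no instruction empties $x_0$, so $x_0$ holds $g(\mathcal D^\circ(v))=\mathcal D(v)$ in $e\cdot\mathcal D^\circ(v)$. By Lemma 6, it holds $\mathcal D(v)$ in $e\cdot v$ as well.

Take any finite automaton for $\mathcal R(\alpha)$ without $\varepsilon$-moves, with initial state $q_0$. Introduce a nonterminal $A_q$ of dimension $2\kappa+1$ for each state $q$, and the rules

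$$A_{q_0}\to e,\qquad A_{q'}\to f_c\,A_q\quad\text{for each transition } q\xrightarrow{c}q',\qquad S\to\pi\,A_q\quad\text{for each final } q,$$

where $\pi$ projects onto $x_0$. The derivations from $A_q$ are the paths from $q_0$ to $q$ read backwards, and a path labeled $v$ derives $e\cdot v$. Hence $S$ derives exactly the strings $\mathcal D(v)$ with $v\in\mathcal R(\alpha)$. ∎

As observed in [13], the inclusion is strict. The rules $S\to\varepsilon$ and $S\to(\lambda z.\,azb)\,S$ generate $\{a^nb^n\mid n\ge0\}$, which is not a rewb language [3].

Our grammar has dimension $2\kappa+1$, whereas that of [13] has dimension $\kappa+1$. The theorem does not involve the dimension, but the smaller value also needs no tracking of open groups. One recorder is enough if its old content is parked in $y_i$ during group $i$, where nothing else uses $y_i$.

**Proposition 7.** *$L(\alpha)$ is generated by a unary-PMCFG of dimension $\kappa+1$.*

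*Proof.* Use the registers $x,y_1,\dots,y_\kappa$ and the following instructions, in which assignments are simultaneous.

| $a\in\Sigma$ | $i$ | $[_i$ | $]_i$ |
|---|---|---|---|
| $x:=xa$ | $x:=xy_i$ | $(x,y_i):=(\varepsilon,x)$ | $(x,y_i):=(y_ix,\,x)$ |

Let $u\in(\Sigma\cup B)^\ast$ be well nested, with no $i$-bracket between partners $[_i$ and $]_i$, for any $i$. We claim that reading $u$ appends $g(u)$ to $x$. In an induction on the structure of $u$, the only nontrivial case is $u=[_i\,u'\,]_i$. There $[_i$ moves the old content $w$ of $x$ to $y_i$, then $u'$ puts $g(u')$ in $x$ without touching $y_i$, and $]_i$ sets $x$ to $w\,g(u')$.

The proof of Lemma 6 for $t=e$ now applies with $x$ in place of $x_i$, using the claim for $u_2$. The claim for $\mathcal D^\circ(v)$ then shows that $x$ holds $\mathcal D(v)$ in $e\cdot v$. The grammar is built as before. ∎

## 4. Unary-MCFGs for closed-star rewbs

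Nogami and Terauchi [13] showed that copying of arguments is unavoidable in general, but can be removed when no starred subexpression refers to a capture made outside it. We derive the second fact from Lemma 6, returning to the $2\kappa+1$ registers used there.

**Definition 8.** Define the set $\mathrm{Capt}(\beta)$ of indices that $\beta$ surely captures, and the set $\mathrm{Ext}(\beta)$ of indices that it may reference externally, as follows.

| $\beta$ | $\mathrm{Capt}(\beta)$ | $\mathrm{Ext}(\beta)$ |
|---|---|---|
| $a,\ \varepsilon$ | $\emptyset$ | $\emptyset$ |
| $\backslash i$ | $\emptyset$ | $\{i\}$ |
| $\beta_1\beta_2$ | $\mathrm{Capt}(\beta_1)\cup\mathrm{Capt}(\beta_2)$ | $\mathrm{Ext}(\beta_1)\cup(\mathrm{Ext}(\beta_2)\setminus\mathrm{Capt}(\beta_1))$ |
| $\beta_1+\beta_2$ | $\mathrm{Capt}(\beta_1)\cap\mathrm{Capt}(\beta_2)$ | $\mathrm{Ext}(\beta_1)\cup\mathrm{Ext}(\beta_2)$ |
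| $\beta_1^\ast$ | $\emptyset$ | $\mathrm{Ext}(\beta_1)$ |
| $(_i\,\beta_1\,)_i$ | $\mathrm{Capt}(\beta_1)\cup\{i\}$ | $\mathrm{Ext}(\beta_1)$ |

A rewb is *closed-star* if $\mathrm{Ext}(\beta)=\emptyset$ for each of its subexpressions $\beta^\ast$.

This restates the definition in [13], except that the star clause there reads $\mathrm{Capt}(\beta_1^\ast)=\mathrm{Capt}(\beta_1)$. That clause overlooks zero iterations and has to be changed. Under it, the rewb

$$(_1a^\ast)_1\,\big(\,((_1b)_1)^\ast\,c\,\backslash1\,\big)^\ast$$

would be closed-star. Its language meets $\{a,c\}^\ast$ in $\{a^n(ca^n)^k\mid n,k\ge0\}$, which is not a multiple context-free language (MCFL) [13]. Since MCFLs are closed under intersection with regular languages [17], the next theorem would fail.

**Theorem 9.** *The language of a closed-star rewb with $r$ occurrences of references is generated by a unary-MCFG of dimension at most $2^r$.*

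The plan is to show that the rest of a run uses the current register contents at most $2^r$ times in its output. The grammar can then keep a separate copy for each use.

Let $V$ be the set of register names, and let $\iota$ be the tuple in which every register holds its own name. For $v\in\Delta^\ast$ and $z\in V$, let $h_v(z)$ be the content of $z$ in $\iota\cdot v$. Extend $h_v$ to the endomorphism of $(\Sigma\cup V)^\ast$ that fixes $\Sigma$. The instructions only concatenate, so the content of $z$ in $t\cdot v$ is $h_v(z)$ with each name replaced by its content in $t$. In particular, $h_{uv}=h_u\circ h_v$.

Let $\|v\|$ be the largest number of occurrences of names in any one string $h_v(z)$. Then

$$\|uv\|\le\|u\|\,\|v\|,\qquad \|i\|=2,\qquad \|c\|\le1\quad\text{for } c\in\Sigma\cup B\cup\{\varepsilon\}.$$

**Lemma 10.** *If $\alpha$ is closed-star with $r$ occurrences of references, then $\|s\|\le2^r$ for every suffix $s$ of a string in $\mathcal R(\alpha)$.*

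*Proof.* Induction along the table of Definition 8 gives two facts. If $i\in\mathrm{Capt}(\beta)$, then every string of $\mathcal R(\beta)$ has an $i$-bracket. If $i\notin\mathrm{Ext}(\beta)$, then every $i$ in such a string has an $i$-bracket to its left. So if $\mathrm{Ext}(\beta)=\emptyset$, every $v\in\mathcal R(\beta)$ is closed. Lemma 6 with $t=\iota$ then gives $\|v\|=\|\mathcal D^\circ(v)\|\le1$, because $\mathcal D^\circ(v)$ has no number characters.

Now use induction on $\alpha$. The base cases and unions are immediate. For a concatenation the two bounds multiply, and the brackets of a group contribute factors of at most $1$. If $\alpha=\beta^\ast$, then $s=s'v_1\cdots v_n$, where $s'$ is a suffix of a string in $\mathcal R(\beta)$ and each $v_j\in\mathcal R(\beta)$. By the first paragraph, $\|s\|\le\|s'\|\le2^r$. ∎

*Proof of Theorem 9.* Take an automaton for $\mathcal R(\alpha)$ as before. For each state $q$ and each $\tau=z_1\cdots z_d\in V^\ast$ with $1\le d\le2^r$, introduce a nonterminal $A_{q,\tau}$ of dimension $d$. For a tuple $t$, write $t[\tau]$ for the list of the contents of $z_1,\dots,z_d$ in $t$. The rules are as follows.

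- $A_{q_0,\tau}\to(\varepsilon,\dots,\varepsilon)$ for each $\tau$.
- $S\to\mathrm{id}\,A_{q,x_0}$ for each final $q$.
- $A_{q',\tau}\to f\,A_{q,\tau'}$ for each transition $q\xrightarrow{c}q'$ and each $\tau$, where $\tau'$ is $h_c(\tau)$ with the letters of $\Sigma$ erased, provided that $1\le|\tau'|\le2^r$. The function $f$ is $(h_c(z_1),\dots,h_c(z_d))$ with the $k$-th occurrence of a name replaced by the $k$-th argument.

No function uses an argument twice, and $f(t[\tau'])=(t\cdot c)[\tau]$. By induction, each derivation from $A_{q,\tau}$ follows a path from $q_0$ to $q$ backwards and derives $(e\cdot v)[\tau]$, where $v$ labels the path. Hence $S$ derives only strings of $L(\alpha)$.

Conversely, take an accepting path labeled $v$. At the position followed by the suffix $s$, choose $\tau$ to be $h_s(x_0)$ with the letters of $\Sigma$ erased. This string begins with $x_0$, equals $x_0$ when $s=\varepsilon$, and has length at most $2^r$ by Lemma 10. Since $h_{cs}=h_c\circ h_s$, consecutive choices are linked by a rule. So $S$ derives $\mathcal D(v)$. ∎

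## 5. Nonerasing stack automata for closed-star rewbs

A *nonerasing stack automaton* [9] is a nondeterministic one-way automaton that can push onto its stack and move a read-only pointer up and down it, but cannot pop. The languages of these automata are the *nonerasing stack languages* (NESLs).

**Theorem 11.** *Every unary-MCFL is an NESL. In particular, so is the language of every closed-star rewb.*

The first assertion is essentially classical [7, 14]. We include its short proof because it replaces the separate automaton construction of [13].

*Proof.* Given a unary-MCFG, the automaton first guesses a derivation and pushes its rules $\rho_1,\dots,\rho_n$ above a bottom marker. Its finite control checks that $\rho_1$ rewrites $S$, that $\rho_{j+1}$ rewrites the nonterminal on the right of $\rho_j$, and that $\rho_n$ is a constant rule.

From then on the stack is only read. The control stores a position in one component of the rule under the pointer. Starting at the beginning of the only component of $\rho_1$, the automaton scans as follows.

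- At a letter, it consumes that letter from the input, rejecting on a mismatch.
- At the $k$-th argument, it moves up one rule and starts scanning that rule's $k$-th component.
- At the end of the $k$-th component, it moves down one rule and resumes just after the occurrence of the $k$-th argument. If it finds the bottom marker instead, it accepts if and only if the input is exhausted.

No argument occurs twice in a rule, so the automaton always resumes where it left off. By induction on $n-j$, scanning the $k$-th component of $\rho_j$ checks and consumes exactly the $k$-th component of the tuple derived by $\rho_j,\dots,\rho_n$. The case $j=1$ proves the first assertion, and Theorem 9 gives the second. ∎

## 6. Related Work

The closest work is that of Nogami and Terauchi [13]. The three inclusions for rewbs, the dimension $\kappa+1$, the closed-star condition and the translation of automaton states into nonterminals are theirs. What we add is the choice of instructions in Section 3 and the proofs through Lemmas 6 and 10. Ref-languages and dereferencing are due to Schmid [16]. His memory automata, like the grammar of [13], keep an open or closed status for each memory.

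Our registers form a one-state copyful version of the streaming string transducers of Alur and Černý [1]. Filiot and Reynier [8] related copyful transducers to HDT0L systems, and Chen et al. [5] modeled capturing groups by the string variables of such transducers. Noting where a group starts and committing the capture when it ends is a familiar device in matching engines. Likewise, Proposition 7 uses the usual saving and restoring of a register around a subroutine call.

The techniques after Lemma 10 are standard. Storing a bounded sequence of variables in the control is a common step for L systems of finite index [15], and bounded copying is known to be removable from streaming transducers [2, 6]. The traversal in Theorem 11 underlies the correspondence between finite-index grammars, two-way transducers and checking stack automata [7, 14]; see [6] for a version for streaming transducers.

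Recently, Grätz [10] translated rewbs into synchronized regular expressions. He obtains a more restricted target class under a condition similar to closed-star.

## 7. Conclusion

We have shown that dereferencing is computed by one fixed register instruction per symbol. The inclusion of the rewb languages in the unary-PMCFLs follows by attaching these instructions to any automaton for the ref-language. For closed-star rewbs, counting register names in the same instructions yields a unary-MCFG, and from it a nonerasing stack automaton. We leave open how far the dimension $2^r$ in Theorem 9 can be reduced.
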